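\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{tikz}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\tikzset{vx/.style={circle,draw,fill=white,inner sep=1pt,minimum size=15pt,font=\small},
	negedge/.style={red}, posedge/.style={blue,dashed,thick}}

\title{New lower bounds on the fractional balanced chromatic number\\
	and arboricity of planar (signed) graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength\parindent{0pt}
\setlength\parskip{4pt}
\maketitle

\begin{abstract}
	\setlength\parindent{0pt}
	\noindent
	The fractional balanced chromatic number $\chi_{fb}$ of a signed graph is the least ratio $\frac pq$ for which $p$ sets, none inducing a negative cycle, can cover every vertex $q$ times. Requiring the sets to induce forests gives the fractional arboricity $a_f$. Naserasr, Pham, Pujol and Zhou proved that the suprema of these parameters over planar (signed) simple graphs are at least $2+\frac1{41}$ and $2+\frac2{25}$, respectively.

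	In this work we raise the first bound to $\frac{80}{39}=2+\frac2{39}$ and the second to $\frac{40}{19}=2+\frac2{19}$. An iterated use of the pentagonal bipyramid forces the ends of some edge to share many colors, and a gadget based on Wegner's graph prevents them from doing so. In the signed case this gadget uses a new signature and a long chain of copies along one edge.
\end{abstract}

\section{Introduction}

By the four-color theorem, the vertices of a planar graph can be split into two sets each inducing a bipartite graph. For a triangulation, the two sets can be chosen to induce forests exactly when the dual is Hamiltonian \cite{Stein71}. Thus Tutte's counterexample \cite{Tutte46} to the conjecture of Tait shows that two forests do not always suffice.

Tutte's construction passes through two small graphs: the pentagonal prism, and the fragment that now bears his name. The dual of the fragment is Wegner's graph \cite{Wegner73}. Naserasr, Pham, Pujol and Zhou \cite{NPPZ} used it to show that two forests, or even two balanced sets, do not suffice in the fractional sense either. Here we obtain larger bounds by also using the dual of the prism, the pentagonal bipyramid. We first recall the two parameters.

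\subsection{Vertex arboricity}

A \emph{$(p,q)$-coloring} gives each vertex a $q$-subset of a fixed set of $p$ colors. The vertices that receive a given color form its \emph{class}. The \emph{fractional arboricity} $a_f(G)$ is the least $\frac pq$ for which $G$ has a \emph{$(p,q)$-coloring by forests}, that is, one in which every class induces a forest. We write $a_f(\mathcal P)$ for its supremum over planar simple graphs.

Borodin's acyclic $5$-coloring theorem \cite{Borodin79} gives $a_f(\mathcal P)\le\frac52$. Bonamy, Kardo\v s, Kelly and Postle \cite{BKKP20} conjectured that $a_f(\mathcal P)=2$. This would have implied the conjecture of Albertson and Berman \cite{AB79} that a planar graph has an induced forest on half of its vertices. The fractional conjecture was refuted in \cite{NPPZ}, where it is shown that $a_f(\mathcal P)\ge\frac{52}{25}$. The Albertson--Berman conjecture has since been disproved as well, by Jung \cite{Jung26} and by Makarov \cite{Makarov26}. Cames van Batenburg, Goedgebeur and Jooken \cite{CGJ26} then found planar graphs whose induced forests contain at most $\frac{25}{52}$ of the vertices, which again gives $a_f(\mathcal P)\ge\frac{52}{25}$.

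\subsection{Balanced coloring}

In a \emph{signed graph} $\widehat G=(G,\sigma)$ each edge is positive or negative, and the sign of a cycle is the product of the signs of its edges. \emph{Switching} at a vertex changes the signs of the edges incident with it, and preserves the signs of all cycles. A vertex set is \emph{balanced} if the subgraph it induces contains no negative cycle, and a $(p,q)$-coloring is \emph{balanced} if all its classes are. The \emph{fractional balanced chromatic number} $\chi_{fb}(\widehat G)$ is the least $\frac pq$ for which such a coloring exists. We write $\chi_{fb}(\mathcal{SP})$ for its supremum over planar signed simple graphs. A forest is balanced under every signature, so $\chi_{fb}(\mathcal{SP})\le a_f(\mathcal P)$.

Kardo\v s and Narboni \cite{KN21} disproved a conjecture of M\'a\v cajov\'a, Raspaud and \v Skoviera \cite{MRS16} by finding a planar signed simple graph that cannot be covered by two balanced sets. The main theorem of \cite{NPPZ} strengthens this to $\chi_{fb}(\mathcal{SP})\ge 2+\frac1{41}$. In Theorems~\ref{thm:signed} and~\ref{thm:forest} we prove
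\[
\chi_{fb}(\mathcal{SP})\ \ge\ 2+\frac{2}{39}
\qquad\text{and}\qquad
a_f(\mathcal P)\ \ge\ 2+\frac{2}{19}.
\]

As in \cite{NPPZ}, we compare upper and lower bounds on the number of colors shared by the ends of an edge. Put $d=p-2q$. The basic signed gadget of \cite{NPPZ} allows at most $14d$ shared colors, and it is placed on the edges of a triangle or of a $K_4$, where some edge must have about $\frac q3$ of them. We improve both sides. In Section~\ref{sec:gadget} we lower $14d$ to $11d$, up to an arbitrarily small error. In Sections~\ref{sec:signed} and~\ref{sec:forest} we use nested bipyramids to force an edge with nearly $q-\frac{17}2d$ shared colors in the signed case, and nearly $q-\frac92d$ for forests.

The two ways of completing a face in Section~\ref{sec:gadget}, and Lemma~\ref{lem:Wforest}, are taken from \cite{NPPZ}. A single pentagonal prism is the frame of the smallest non-Hamiltonian $3$-connected cubic planar graphs \cite{HM88}, and Wang and Zhou \cite{WZ26} use a single bipyramid as a frame for circular coloring of signed graphs.

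\section{A gadget limiting the common colors of an edge}\label{sec:gadget}

Given a $(p,q)$-coloring and a set $S$ of vertices, let $c(S)$ be the number of colors that appear on every vertex of $S$. Let $m(S)$ be the number of colors that \emph{miss} $S$, that is, appear on none of its vertices. We omit braces, writing $c(uv)$ or $m(uvz)$, and we always put $d=p-2q$. In a balanced coloring, inclusion--exclusion gives
\begin{align}
	m(uv)&=c(uv)+d &&\text{for any two vertices $u,v$,}\label{eq:pair}\\
	c(uv)+c(uz)+c(vz)&=q-d+m(uvz) &&\text{for any negative triangle $uvz$.}\label{eq:triangle}
\end{align}
A \emph{negative $K_4$} is a signed $K_4$ whose four triangles are negative.

\begin{lemma}\label{lem:K4}
	In every balanced $(p,q)$-coloring of a negative $K_4$ on $u,v,z,t$ we have
	\[
	c(uv)+c(uz)+c(ut)\le q\qquad\text{and}\qquad m(uvz)+m(uvt)\le 2d.
	\]
\end{lemma}

\begin{proof}
	No color appears on three of the vertices, which gives the first inequality. A color that appears on $k\le2$ of the vertices misses at most $2-k$ of the triangles $uvz$ and $uvt$. The sum of $2-k$ over all colors is $2p-4q=2d$.
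\end{proof}

In particular $d\ge0$ whenever a negative $K_4$ is present, as it is in all our constructions.

{\bf Completing a face.} To \emph{complete} a negative facial triangle $T$, add a vertex inside it that forms a negative $K_4$ with $T$. To \emph{complete} a positive facial triangle $T=v_1v_2v_3$, draw a negative triangle $v_1'v_2'v_3'$ inside it. For $\{i,j,k\}=\{1,2,3\}$ join $v_i'$ to $v_j$ and $v_k$ so that $v_i'v_jv_k$ is negative, and then complete $v_1'v_2'v_3'$. A color that appears on all of $T$ then misses $v_1'v_2'v_3'$. By Lemma~\ref{lem:K4}, a completed face $T$ therefore satisfies
\begin{equation}\label{eq:completed}
	m(T)\le 2d\ \text{ if $T$ is negative,}\qquad c(T)\le 2d\ \text{ if $T$ is positive.}
\end{equation}

{\bf Chains.} Let $\widehat H$ be a plane signed simple graph in which the two faces at an edge $uv$ are distinct negative triangles $uvz$ and $uvt$. The \emph{$n$-chain} of $\widehat H$ is built as follows. Take $n$ copies of $\widehat H$ that share the edge $uv$ and are otherwise disjoint, and let $z_i,t_i$ be the copies of $z,t$ in the $i$-th one. For $1\le i<n$ add the edge $t_iz_{i+1}$, with the sign that makes $ut_iz_{i+1}$ negative. The signs of the four triangles of a $K_4$ have positive product, so $u,v,t_i,z_{i+1}$ induce a negative $K_4$. The chain is simple. It is planar because the copies of $\widehat H-uv$ can be drawn side by side between $u$ and $v$, the $i$-th one bounded by $uz_ivt_i$.

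\begin{lemma}\label{lem:chain}
	Every balanced $(p,q)$-coloring of an $n$-chain satisfies
	\[
	\sum_{i=1}^n\bigl(c(uz_i)+c(ut_i)\bigr)\le (n+1)\bigl(q-c(uv)\bigr).
	\]
\end{lemma}

\begin{proof}
	By Lemma~\ref{lem:K4}, $c(ut_i)+c(uz_{i+1})\le q-c(uv)$ for $1\le i<n$. Each of the two remaining terms $c(uz_1)$ and $c(ut_n)$ is also at most $q-c(uv)$, since $uvz_1$ and $uvt_n$ are negative triangles.
\end{proof}

Thus, to bound $c(uv)$ from above, it is enough to bound $c(uz)+c(ut)$ from below. For this we use Wegner's graph $W$, labeled as in \cite{NPPZ}. It consists of a wheel with center $w$ and rim $x_1x_2x_3x_4x_5$, four more vertices $u,v,z,t$, and the edges
\[
uv,\ uz,\ ut,\ vz,\ vt,\quad ux_1,\ ux_2,\ ux_5,\quad vx_3,\ vx_4,\quad zx_2,\ zx_3,\quad tx_4,\ tx_5 .
\]
Let $\widehat W_\circ$ be the signed graph on $W$ whose positive edges are $ux_2$, $tx_5$, $x_4x_5$ and $wx_4$ (see Figure~\ref{fig:gadgets}). Its positive faces are $ux_1x_2$, $ux_2z$, $ux_5t$ and $wx_3x_4$, and its other twelve faces are negative. This signature is not switching equivalent to the one in \cite{NPPZ}. Each of the following cycles has three or five negative edges, and hence is negative:
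\begin{gather}
	ux_2x_3v,\quad ux_5x_4v,\quad ux_2x_3x_4x_5,\label{eq:cyc1}\\
	ux_2wx_5,\quad ux_1wx_3v,\quad ux_2wx_4v,\quad ux_5wx_3v,\label{eq:cyc2}\\
	vzx_2wx_5t,\quad vzx_2x_1x_5t,\quad vzx_2x_1x_5x_4,\quad vx_3x_2x_1x_5t.\label{eq:cyc3}
\end{gather}

\begin{figure}[ht]
	\centering
	\begin{tikzpicture}[scale=1.2]
		\path[use as bounding box] (-2.3,-2.2) rectangle (3.1,2.6);
		\node[vx] (w) at (0,0) {$w$};
		\foreach \i/\ang in {1/90,2/162,3/234,4/306,5/18}
			\node[vx] (x\i) at (\ang:1) {$x_{\i}$};
		\node[vx] (z) at (198:1.9) {$z$};
		\node[vx] (t) at (342:1.9) {$t$};
		\node[vx] (u) at (0,2.2) {$u$};
		\node[vx] (v) at (0,-1.8) {$v$};
		\foreach \s/\e in {w/x1,w/x2,w/x3,w/x5,x1/x2,x2/x3,x3/x4,x5/x1,z/x2,z/x3,t/x4,v/x3,v/x4,u/x1,u/x5}
			\draw[negedge] (\s)--(\e);
		\draw[negedge] (u) to[bend right=20] (z);
		\draw[negedge] (u) to[bend left=20] (t);
		\draw[negedge] (v) to[bend left=12] (z);
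		\draw[negedge] (v) to[bend right=12] (t);
		\draw[negedge] (u) .. controls (3.6,1.6) and (3.6,-2) .. (v);
		\foreach \s/\e in {u/x2,t/x5,x4/x5,w/x4}
			\draw[posedge] (\s)--(\e);
	\end{tikzpicture}
	\qquad
	\begin{tikzpicture}[scale=.8]
		\node[vx] (a) at (0,6) {$a$};
		\node[vx] (b) at (0,1) {$b$};
		\node[vx] (r1) at (-4,0) {$r_1$};
		\node[vx] (r2) at (4,0) {$r_2$};
		\node[vx] (r3) at (1.5,2.3) {$r_3$};
		\node[vx] (r4) at (0,3) {$r_4$};
		\node[vx] (r5) at (-1.5,2.3) {$r_5$};
		\foreach \s/\e in {r1/r2,r2/r3,r3/r4,r4/r5,r5/r1,b/r1,b/r2,b/r3,b/r4,b/r5,a/r1,a/r2,a/r3}
			\draw[negedge] (\s)--(\e);
		\draw[posedge] (a)--(r4);
		\draw[posedge] (a)--(r5);
	\end{tikzpicture}
	\caption{The signed graphs $\widehat W_\circ$ and $\widehat P$. Dashed edges are positive.}
	\label{fig:gadgets}
\end{figure}

For $B\subseteq V(W)$, put $h(B)=|B|$ if $u\notin B$, and $h(B)=|B\setminus\{z,t\}|+1$ if $u\in B$.

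\begin{lemma}\label{lem:W}
	Every balanced set $B$ of $\widehat W_\circ$ satisfies $h(B)\le6$. If $h(B)=6$, then $B$ contains $\{u,x_1,x_2\}$ or $\{w,x_3,x_4\}$, or else $B=\{u,v,w,x_1,x_4\}$.
\end{lemma}

\begin{proof}
	Let $R=B\cap\{w,x_1,\dots,x_5\}$. If $w\in B$, then the only consecutive rim vertices that can both lie in $B$ are $x_3$ and $x_4$, so $|R|\le3$ or $R=\{w,x_1,x_3,x_4\}$. If $u\in B$, then $x_1$ and $x_5$ are not both in $B$. If $v\in B$, then $x_3$ and $x_4$ are not both in $B$. We use these three facts throughout.

	\emph{Case 1: $u,v\in B$.} Then $z,t\notin B$ and $h(B)=|R|+3$. If $w\in B$, then $|R|\le3$ and the rim vertices of $R$ are nonadjacent. The cycles \eqref{eq:cyc2} exclude four of the five nonadjacent pairs, so $|R|=3$ only when $R=\{w,x_1,x_4\}$. If $w\notin B$, then by \eqref{eq:cyc1} the set $R$ contains at most one of $x_2,x_3$ and at most one of $x_4,x_5$. So $|R|\le3$, and equality forces $R=\{x_1,x_2,x_4\}$.

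	\emph{Case 2: $u\in B$ and $v\notin B$.} Then $h(B)=|R|+2$. If $|R|\ge4$, then $R$ is one of $\{w,x_1,x_3,x_4\}$, $\{x_1,x_2,x_3,x_4\}$ and $\{x_2,x_3,x_4,x_5\}$. The first two satisfy the claim, and the third is excluded by \eqref{eq:cyc1}.

	\emph{Case 3: $v\in B$ and $u\notin B$.} Here $|R|\le4$, with equality only if $w\notin R$. Suppose that $|B|\ge6$, so that $B$ contains $z$ or $t$. Note that $z\in B$ excludes $x_3$, and $t\in B$ excludes $x_4$. If both are in $B$, then $R$ has at least three vertices among $w,x_1,x_2,x_5$, and so it contains $x_2$, $x_5$ and one of $w,x_1$. If only $z$ is in $B$, then $R=\{x_1,x_2,x_4,x_5\}$. If only $t$ is in $B$, then $R=\{x_1,x_2,x_3,x_5\}$. In each case $B$ contains a cycle of \eqref{eq:cyc3}, a contradiction.

	\emph{Case 4: $u,v\notin B$.} Each of the negative triangles $zx_2x_3$ and $tx_4x_5$ has at most two vertices in $B$. So $|B|\le6$, and equality requires $w,x_1\in B$. Then $x_2,x_5\notin B$, and $B=\{z,t,w,x_1,x_3,x_4\}$.
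\end{proof}

Let $\widehat W_\circ'$ be obtained from $\widehat W_\circ$ by completing the three faces $ux_1x_2$, $wx_3x_4$ and $zx_2x_3$. Our gadget $\widehat E_n$ is the $n$-chain of $\widehat W_\circ'$.

\begin{lemma}\label{lem:edge}
	In every balanced $(p,q)$-coloring of $\widehat E_n$ we have $c(uv)\le 11d+\frac qn$.
\end{lemma}

\begin{proof}
	Consider one copy of $\widehat W_\circ$. The sum of $h(B)$ over the $p$ color classes, restricted to this copy, is $11q-c(uz)-c(ut)$. The set $\{u,v,w,x_1,x_4\}$ misses $zx_2x_3$, so Lemma~\ref{lem:W} and \eqref{eq:completed} give
	\[
	11q-c(uz)-c(ut)\le 5p+c(ux_1x_2)+c(wx_3x_4)+m(zx_2x_3)\le 5p+6d .
	\]
	Hence $c(uz)+c(ut)\ge q-11d$ in every copy. By Lemma~\ref{lem:chain}, $n(q-11d)\le(n+1)(q-c(uv))$. This gives $c(uv)\le\frac{11nd+q}{n+1}\le 11d+\frac qn$.
\end{proof}

\section{Improving the lower bound on $\chi_{fb}$}\label{sec:signed}

The \emph{pentagonal bipyramid} $P$ consists of a cycle $r_1r_2r_3r_4r_5$, called the \emph{rim}, and two nonadjacent vertices $a$ and $b$, each joined to the whole rim. We draw it with outer face $ar_1r_2$. Let $\widehat P$ be the signed graph on $P$ whose positive edges are $ar_4$ and $ar_5$ (see Figure~\ref{fig:gadgets}). All its faces are negative except $ar_3r_4$ and $ar_1r_5$. The cycle $ar_ibr_j$ is negative whenever $i\in\{1,2,3\}$ and $j\in\{4,5\}$.

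\begin{lemma}\label{lem:P}
	Every balanced $(p,q)$-coloring of $\widehat P$ satisfies
	\begin{align}
		c(ar_2)+c(br_5)&\le c(r_3r_4)+d+m(br_1r_5)+m(ar_1r_2),\label{eq:P1}\\
		c(ar_2)+c(br_4)&\le c(r_1r_5)+d+m(br_3r_4)+m(ar_2r_3),\label{eq:P2}\\
		c(ar_2)-c(ar_1)+q-2d&\le c(r_3r_4)+c(r_1r_5)+m(ar_1r_2)+m(ar_2r_3)+m(ar_4r_5).\label{eq:P3}
	\end{align}
\end{lemma}

\begin{proof}
	Let $B$ be a color class. It does not contain all of $a,r_2,b,r_5$, so it is counted at most once on the left side of \eqref{eq:P1}. If $a,r_2\in B$, then $r_1,r_3\notin B$. Either $B$ misses $r_3r_4$, or $r_4\in B$, which excludes $r_5$ and $b$, so that $B$ misses $br_1r_5$. If $b,r_5\in B$, then $r_1,r_4\notin B$. Either $B$ misses $r_3r_4$, or $r_3\in B$, which excludes $r_2$ and $a$, so that $B$ misses $ar_1r_2$. Since $m(r_3r_4)=c(r_3r_4)+d$, this proves \eqref{eq:P1}. Exchanging $r_1$ with $r_3$ and $r_4$ with $r_5$ is an automorphism of $\widehat P$, and it turns \eqref{eq:P1} into \eqref{eq:P2}.

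	For \eqref{eq:P3}, let $g(B)$ be $|B\cap\{b,r_3,r_4,r_5\}|$ minus the number of the edges $r_3r_4$, $r_1r_5$ that have both ends in $B$. Let $\mu(B)$ be the number of the triangles $ar_1r_2$, $ar_2r_3$, $ar_4r_5$ that $B$ misses. There are three kinds of classes.
	\begin{itemize}
		\item If $a,r_2\in B$, then $g(B)\le1$. Indeed, $r_3\notin B$ and at most one of $b,r_4,r_5$ is in $B$.
		\item If $r_1\in B$ and $a\notin B$, then $g(B)\le1+\mu(B)$. When $b\notin B$, the vertices $r_3,r_4$ contribute at most $1$ together and $r_5$ contributes $0$. When $b\in B$, we have $r_2,r_5\notin B$, so $B$ is $\{b,r_1\}$, $\{b,r_1,r_3\}$ or $\{b,r_1,r_4\}$. The last two sets miss $ar_4r_5$ and $ar_2r_3$, respectively.
		\item Every other class satisfies $g(B)\le2+\mu(B)$. Indeed, $g(B)\le2$ unless $b,r_3,r_5\in B$. In that case $B=\{b,r_3,r_5\}$, so $g(B)=3$ and $B$ misses $ar_1r_2$.
	\end{itemize}
	There are $c(ar_2)$ colors of the first kind and $q-c(ar_1)$ of the second. Summing over all colors,
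	\[
	4q-c(r_3r_4)-c(r_1r_5)\le 2p-c(ar_2)-\bigl(q-c(ar_1)\bigr)+m(ar_1r_2)+m(ar_2r_3)+m(ar_4r_5).
	\]
	As $5q-2p=q-2d$, this is \eqref{eq:P3}.
\end{proof}

We now build two gadgets from $\widehat P$, both with outer face $ar_1r_2$. Whenever a gadget is glued along an edge, or inserted in a negative face along its negative outer triangle, we first switch it so that the signs of the identified edges agree. This does not change its balanced sets. Both operations preserve planarity and simplicity.

The first gadget, $\widehat C_n$, is obtained from $\widehat P$ by completing the faces $ar_2r_3$ and $ar_4r_5$, and gluing a copy of $\widehat E_n$ by its edge $uv$ onto each of $r_3r_4$ and $r_1r_5$. Applying \eqref{eq:completed} and Lemma~\ref{lem:edge} to the right side of \eqref{eq:P3} gives the following.

\begin{corollary}\label{cor:C}
	Every balanced $(p,q)$-coloring of $\widehat C_n$ satisfies
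	\[
	c(ar_2)-c(ar_1)-m(ar_1r_2)\le 28d-q+\frac{2q}n .
	\]
\end{corollary}

For the second gadget, $\widehat A_n$, take a new copy of $\widehat P$ and complete its faces $ar_2r_3$, $br_3r_4$ and $br_1r_5$, calling the added vertices $y_1$, $y_2$ and $y_3$, respectively. Then insert $\widehat C_n$ in the face $r_1r_5y_3$, identifying the vertices $a,r_2,r_1$ of $\widehat C_n$ with $r_1,r_5,y_3$, in this order.

A \emph{marked triangle} is a negative triangle $T$ with one marked edge $e$. Its \emph{value} in a coloring is
\[
f(T)=2c(e)-m(T).
\]
By \eqref{eq:pair} we have $m(T)\le c(e)+d$, and hence $-d\le f(T)\le 2q$. In $\widehat A_n$ we mark the outer triangle $T_0=ar_2r_1$ and the three faces
\[
T_1=ar_2y_1,\qquad T_2=r_3r_4y_2,\qquad T_3=r_4r_5b .
\]
In each of them the marked edge joins the first two vertices listed. The key property of $\widehat A_n$ is that, when $d$ is small, the value increases from the outer triangle to one of the inner ones.

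\begin{lemma}\label{lem:A}
	Every balanced $(p,q)$-coloring of $\widehat A_n$ satisfies
	\[
	\max\{f(T_1),f(T_2),f(T_3)\}\ \ge\ f(T_0)+q-\frac{39}2d-\frac qn .
	\]
\end{lemma}

\begin{proof}
	The vertices $b,r_1,r_5,y_3$ induce a negative $K_4$. A color common to $r_1$ and $y_3$ misses $br_5$ but does not miss $br_1r_5$. Thus \eqref{eq:pair} and Lemma~\ref{lem:K4} give
	\[
	c(r_1y_3)\le c(br_5)+d-m(br_1r_5),\qquad m(r_1r_5y_3)\le 2d-m(br_1r_5).
	\]
	Corollary~\ref{cor:C} bounds $c(r_1r_5)-c(r_1y_3)-m(r_1r_5y_3)$ by $28d-q+\frac{2q}n$. Therefore
	\begin{equation}\label{eq:A1}
		c(r_1r_5)+2m(br_1r_5)\le c(br_5)+31d-q+\frac{2q}n .
	\end{equation}
	Adding \eqref{eq:A1}, \eqref{eq:P2} and twice \eqref{eq:P1}, we get
	\[
	3c(ar_2)-2m(T_0)+c(br_4)+c(br_5)\le 2c(r_3r_4)+m(br_3r_4)+m(ar_2r_3)+34d-q+\frac{2q}n .
	\]
	By \eqref{eq:triangle}, $c(br_4)+c(br_5)=q-d+m(T_3)-c(r_4r_5)$. By Lemma~\ref{lem:K4}, $m(ar_2r_3)\le 2d-m(T_1)$ and $m(br_3r_4)\le 2d-m(T_2)$. Substituting these and adding $c(ar_2)$ to both sides yields
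	\begin{align*}
		2f(T_0)+2q-39d-\frac{2q}n
		&\le \bigl(c(ar_2)-m(T_1)\bigr)+\bigl(2c(r_3r_4)-m(T_2)\bigr)+\bigl(c(r_4r_5)-m(T_3)\bigr)\\
		&\le \tfrac12f(T_1)+f(T_2)+\tfrac12f(T_3).
	\end{align*}
	The last expression is at most twice the largest of the three values.
\end{proof}

We define $\widehat G_n$ by starting with a single marked triangle and performing $n$ rounds of insertion. In the first round we insert $\widehat A_n$ in this triangle. In each later round we insert $\widehat A_n$ in the faces $T_1,T_2,T_3$ of every copy added in the previous round. Each insertion identifies $T_0$ with the given face, and marked edge with marked edge. The result is a planar signed simple graph.

\begin{theorem}\label{thm:signed}
	For every $n\ge1$ we have $\chi_{fb}(\widehat G_n)\ge 2+\frac{2n-6}{39n+2}$. Consequently,
	\[
	\chi_{fb}(\mathcal{SP})\ge\frac{80}{39}=2+\frac2{39}.
	\]
\end{theorem}

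\begin{proof}
	Consider a balanced $(p,q)$-coloring of $\widehat G_n$. The starting triangle has value at least $-d$. Applying Lemma~\ref{lem:A} once for each round, we reach a marked triangle of value at least $-d+n(q-\frac{39}2d)-q$. No value exceeds $2q$, so $(2n-6)q\le(39n+2)d$. Since $\frac pq=2+\frac dq$, this is the first claim. The second follows by letting $n$ tend to infinity.
\end{proof}

\section{Improving the lower bound on $a_f$}\label{sec:forest}

For forests a single copy of $W$ already limits the common colors of $u$ and $v$. We include a proof for completeness.

\begin{lemma}[\cite{NPPZ}]\label{lem:Wforest}
	Every $(p,q)$-coloring of $W$ by forests satisfies $c(uv)\le5d$.
\end{lemma}

\begin{proof}
	Let $F$ induce a forest. Then $F$ is balanced in $\widehat W_\circ$, and each exceptional set of Lemma~\ref{lem:W} contains a cycle, so $h(F)\le5$. If $u,v\in F$, then $z,t\notin F$, and so $|F|\le4$. In general $h(F)\le5$ gives $|F|\le5$, except possibly when $u,z,t\in F$. In that case $v,x_2,x_5\notin F$, and the cycles $uzx_3x_4t$, $ux_1wx_3z$ and $ux_1wx_4t$ allow at most two of $w,x_1,x_3,x_4$ in $F$. So again $|F|\le5$. Summing over the colors, $10q\le5p-c(uv)$.
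\end{proof}

This time it is the bipyramid that we arrange in chains, using the following property.

\begin{lemma}\label{lem:Pforest}
	In every $(p,q)$-coloring of $P$ by forests, the sum of $c(e)$ over the five edges $e$ of the rim is at least $3q-9d$.
\end{lemma}

\begin{proof}
	An induced forest that contains both $a$ and $b$ has at most one rim vertex, and one that contains exactly one of them has at most two. So an induced forest $F$ with more than three vertices is a path on four rim vertices. In all cases $F$ contains at least $3|F|-9$ rim edges. Summing over the colors gives the bound $21q-9p=3q-9d$.
\end{proof}

Fix $n\ge2$. We define planar simple graphs $H_0,H_1,\dots,H_n$, each with a distinguished edge $uv$, starting with $H_0=W$. To build $H_{i+1}$, take the $n$-chain of $P$ with $(u,v,z,t)=(r_2,a,r_1,r_3)$. In each of the $n$ bipyramids, glue a copy of $H_i$ by its distinguished edge onto each of $r_3r_4$, $r_4r_5$ and $r_1r_5$. Here we may regard all edges as negative, so Lemma~\ref{lem:chain} applies to colorings by forests. Let $Q_n$ be the last graph $H_n$ of this sequence.

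\begin{theorem}\label{thm:forest}
	For every $n\ge2$ we have $a_f(Q_n)\ge 2+(1-2^{-n})\frac{2n-1}{19n-5}$. Consequently,
	\[
	a_f(\mathcal P)\ge\frac{40}{19}=2+\frac2{19}.
	\]
\end{theorem}

\begin{proof}
	Suppose that $Q_n$ has a $(p,q)$-coloring by forests. Then so does each $H_i$. Let $\delta_i$ be the minimum of $q-c(uv)$ over all such colorings of $H_i$. By Lemma~\ref{lem:Wforest}, $\delta_0\ge q-5d$.

	In each bipyramid of the chain of $H_{i+1}$, each of the three rim edges carrying a copy of $H_i$ has at most $q-\delta_i$ common colors. By Lemma~\ref{lem:Pforest}, the other two satisfy $c(r_2r_1)+c(r_2r_3)\ge 3\delta_i-9d$. Lemma~\ref{lem:chain} now gives
	\[
	(n+1)\delta_{i+1}\ge n(3\delta_i-9d).
	\]
	With $\gamma=\frac{9nd}{2n-1}$ and $\rho=\frac{3n}{n+1}$, this reads $\delta_{i+1}-\gamma\ge\rho(\delta_i-\gamma)$. Since $\gamma\ge0$, it follows that
	\[
	q\ \ge\ \delta_n-\gamma\ \ge\ \rho^n(q-5d-\gamma).
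	\]
	As $\rho\ge2$, we obtain $(1-2^{-n})q\le 5d+\gamma=\frac{19n-5}{2n-1}\,d$, which is the first claim. The second follows by letting $n$ tend to infinity.
\end{proof}

\begin{remark}
	One bipyramid is already enough to pass $\frac{52}{25}$. Gluing a copy of $W$ by its edge $uv$ onto each rim edge of $P$ gives a planar graph on $47$ vertices. Lemmas~\ref{lem:Wforest} and~\ref{lem:Pforest} give $3q-9d\le25d$ for this graph, so its fractional arboricity is at least $2+\frac3{34}$.
\end{remark}

\begin{remark}
	The bounds $\frac{80}{39}$ and $\frac{40}{19}$ are obtained as limits, and we do not exhibit a single graph attaining either one. We do not prove that they are optimal, and we do not improve the upper bound $\frac52$. The exact values of $\chi_{fb}(\mathcal{SP})$ and $a_f(\mathcal P)$ remain open.
\end{remark}

\end{document}
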